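\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Oscillatory pulse instability in ring-shaped excitable media:\\ an exact curvature threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically when a pulse circulating in a ring loses stability through oscillations at the inner wall. For a general reaction-diffusion system near the propagation limit of its planar pulse, we prove that the critical spectrum in a wide ring converges to that of a wave equation with sign-changing damping. Geometry and kinetics enter through one number $g$, proportional to the squared width times the curvature. In this limit a Hopf point precedes the turning point exactly when $g>9j_*/(8\sqrt2)\approx0.9888$, where $j_*$ is the first positive zero of $J_{-2/3}$. For large $g$ we also obtain the frequency, critical speed and mode shape in closed form.
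\end{abstract}

\maketitle

\section{Introduction}

Walls can destroy excitation pulses that would travel indefinitely in a uniform medium. Qiao, Kevrekidis, Punckt and Rotermund \cite{Qiao} studied this for CO oxidation on Pt(110), using experiments and numerical continuation of the Krischer-Eiswirth-Ertl (KEE) model \cite{KEE}. The planar pulse is lost at a turning point. In their rings it became unstable earlier, at a Hopf point whose eigenmode lies near the inner wall, and it then detached from that wall. Their computations leave open why the instability oscillates, whether it always precedes the turning point, and how it scales with the geometry.

Kinematic theories describe curved pulses through a relation between speed and curvature \cite{Davydov}, and minimal obstacle sizes for pinned waves have been estimated \cite{Gao}. Li and Scheel \cite{Li} proved that anchored waves are stable in driven curvature flow. Cortez et al.\ \cite{Cortez} predicted a Hopf instability in a higher-order geometric flow, but there the planar front is already transversely unstable. The phenomenological normal form of Gottwald and Kramer \cite{Gottwald} has a Hopf point before the turning point, caused by the pulse meeting its own tail in a one-dimensional ring. To our knowledge, no analytical criterion is available for the wall-induced instability of a transversely stable solitary pulse.

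Here we derive such a criterion from the reaction-diffusion equations, with proof. Following Joulin and Sivashinsky's treatment of nearly extinguished flames \cite{Joulin}, we expand about the planar turning point, where the front speed is an independent slow variable. We are led to a wave equation with indefinite damping, a class studied in \cite{Freitas}. Its imaginary eigenvalues are governed by the Bloch-Torrey operator of diffusion NMR. Stoller, Happer and Dyson \cite{Stoller} found the branch points of that operator and its Airy boundary modes; see also \cite{Moutal}, and \cite{Shkalikov} for Dirichlet conditions. What we add is the rigorous reduction, and a sharp bound on all nonreal eigenvalues which shows that the first branch point sets the stability threshold.

Section \ref{model} gives the model and assumptions. Section \ref{results} states and proves the criterion. Section \ref{compare} compares it with Ref.~\cite{Qiao}, and Section \ref{concl} summarizes its scope.

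\section{Modeling}
\label{model}

We consider
\begin{equation}
U_t=D\nabla^2U+F(U,p),\qquad R-h<r<R+h, \label{rd}
\end{equation}
with no-flux conditions for the diffusing species. The matrix $D$ is diagonal and nonnegative, $F$ is smooth, and the rest state is $U=0$. In the KEE model only CO diffuses and $p$ is the CO pressure; its piecewise polynomial phase-transition law is to be replaced by a smooth fit. Both of our assumptions concern only the planar pulse.

\medskip\noindent
{\bf (A1) Turning point.} For $c$ near some $c_0>0$ there is a smooth family of exponentially localized pulses $U(x;c)$ with
\[
DU''+cU'+F(U,P(c))=0,\qquad P'(c_0)=0 .
\]
At $c=c_0$, put $U_0=U$, $p_0=P$, $e_0=U_0'$, $e_1=\partial_cU$ and $L=D\partial_x^2+c_0\partial_x+F_U(U_0,p_0)$. Then $Le_0=0$ and $Le_1=-e_0$. We assume that zero is an isolated eigenvalue of $L$ of algebraic multiplicity two. Let $\eta$ be the adjoint null vector, so that $\ip{\eta}{e_0}=0$, normalized by $\ip{\eta}{e_1}=1$. We assume
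\[
\alpha=\tfrac12P''(c_0)\ip{\eta}{F_p}>0 ,
\]
which means that the faster pulse is the stable one.

\medskip\noindent
{\bf (A2) Transverse stability.} The number $\beta=-\ip{\eta}{De_0}$ is positive. For real $k$, the operator $L-k^2D$ has no spectrum in $\re\lambda\ge0$, except $\lambda=0$ at $k=0$. The block of $F_U(0,p_0)$ belonging to the nondiffusing species is a stable matrix.
\medskip

Let $\mu=\ip{\eta}{F_p}(p-p_0)$, so that planar pulses satisfy $\mu\simeq\alpha(c-c_0)^2$. For a pulse rotating with angular speed $\omega$, define the scaled curvature $g$ and scaled speed $\Omega$ by
\begin{equation}
g=\frac{\alpha c_0h^2}{\sqrt\beta\,R},\qquad \omega R=c_0+\frac{\sqrt\beta}{\alpha h}\,\Omega . \label{scal}
\end{equation}
We let $h\to\infty$ at fixed $g$.

A formal calculation, not used in the proofs, shows what to expect. Let $\varphi(y,t)$ be the displacement of the front at $y=r-R$, in the frame rotating at the rate $c_0/R$. Its local speed exceeds $c_0$ by about $\varphi_t+c_0y/R$. Projecting Eq.~(\ref{rd}) on $\eta$ gives
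\[
\varphi_{tt}-\beta\varphi_{yy}+\alpha(\varphi_t+c_0y/R)^2=\mu .
\]
Linearizing about a rigid rotation, with $Y=y/h$ and growth rate $\lambda=\sqrt\beta\Lambda/h$, gives
\begin{equation}
\psi''=\Lambda(\Lambda+2a)\psi,\qquad \psi'(\pm1)=0,\qquad a(Y)=\Omega+gY . \label{red}
\end{equation}
Ripples along the front are therefore damped where the pulse is faster than $c_0$ and amplified where it is slower. Rigid rotation makes it slowest at the inner wall.

Let $\psi$ solve the differential equation in (\ref{red}) with $\psi(-1)=1$, $\psi'(-1)=0$, and put $\Gamma(\Lambda,\Omega)=\psi'(1)/\Lambda$. The eigenvalues of (\ref{red}) are the rotation mode $\Lambda=0$ and the zeros of the entire function $\Gamma$.

\section{Analytical results}
\label{results}

We call a pulse \emph{stable} if its spectrum in $\re\lambda\ge0$ consists of the simple eigenvalue zero, and \emph{unstable} if it has an eigenvalue with $\re\lambda>0$. Let $j_*\approx1.2430$ be the first positive zero of $J_{-2/3}$, and let $a_n'$ be the zeros of $\mathrm{Ai}'$, with $a_1'\approx-1.0188$. Put
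\[
g_*=\frac{9j_*}{8\sqrt2}\approx0.9888,\qquad
\nu_n=2^{-1/4}|a_n'|^{3/4},\qquad A_n=\tfrac{\sqrt3}{2}\nu_n ,
\]
so that $\nu_1\approx0.853$ and $A_1\approx0.738$.

\begin{theorem}
\label{main}
Assume (A1) and (A2). Fix $g>0$, $\Omega_1>g$ and $0<\Omega_0<\Omega_1$. For all large $h$, Eq.~(\ref{rd}) has a smooth branch of rotating pulses, parametrized by $|\Omega|\le\Omega_1$, with
\begin{equation}
\mu=\frac{\beta}{\alpha h^2}\Big[\Omega^2+\frac{g^2}{3}+O(h^{-1/2})\Big]. \label{branch}
\end{equation}
It has a single, nondegenerate turning point, at $\Omega=O(h^{-1/2})$.

(a) If $g\le g_*$, the pulse is stable for $\Omega_0\le\Omega\le\Omega_1$.

(b) If $g>g_*$ and $\Omega_0$ is small enough (depending on $g$), the pulse is stable at $\Omega_1$ and unstable at $\Omega_0$. As $\Omega$ decreases, stability is lost at a Hopf point, where a nonreal pair of eigenvalues reaches the imaginary axis.

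(c) If $g>\sqrt{15/8}$ and $\Omega_0$ is small enough, there are at least two real positive eigenvalues at $\Omega_0$.

(d) If first $h\to\infty$ and then $g\to\infty$, the frequency and the speed at the inner wall at the Hopf point satisfy
\begin{equation}
|\im\lambda|\sim\nu_1\Big(\frac{\alpha c_0\sqrt\beta}{R}\Big)^{1/2},\qquad
c_0-\omega(R-h)\sim A_1\Big(\frac{c_0\sqrt\beta}{\alpha R}\Big)^{1/2}. \label{laws}
\end{equation}
\end{theorem}

We first reduce the problem to Eq.~(\ref{red}) and then analyze that equation.

\subsection{Influence of the ring on the pulse and its spectrum}

\begin{proposition}
\label{reduction}
The branch (\ref{branch}) exists as stated. In bounded sets, its rescaled eigenvalues $h\lambda/\sqrt\beta$ converge, with multiplicity, to the zeros of $\Lambda\Gamma(\Lambda,\Omega)$. For $\Omega>0$, all of its spectrum in $\re\lambda\ge0$ satisfies $|\lambda|=O(1/h)$. These statements are locally uniform in $(g,\Omega)$.
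\end{proposition}

\noindent{\it Proof.}
Choose units of length and time with $\alpha=\beta=1$, and use $\mu$ as the parameter, so that $\ip{\eta}{F_\mu}=1$. Put $\eps=1/h$, $c=\omega R=c_0+\eps\Omega$ and $m=r/R=1+\eps gY/c_0$. Then $1/R=O(\eps^2)$, and the local speed is $cm=c_0+\eps a+O(\eps^2)$. Norms in $y$ use the averaged measure $dy/2h$. A subscript $k=n\pi\eps/2$ denotes the coefficient of the normalized mode $\cos(k(y+h))$.

\smallskip\noindent{\it Step 1: one transverse mode.}
Fix a smooth, compactly supported $\zeta(x)$ with entries only in the diffusing components and $\ip{\zeta}{e_0}=1$. Translate the family $U(\cdot\,;c)$ so that $\ip{\zeta}{e_1}=0$. With $L^2$ norms in $x$, let
\[
\|Z\|_k=\|Z\|+\|Z_x\|+\|DZ_{xx}\|+k\|DZ_x\|+k^2\|DZ\| .
\]

The nondiffusing block of $\lambda-L$ is a first-order differential operator. Outside a bounded interval its coefficient is close to a stable matrix, so its fundamental solution decays exponentially and it is uniformly invertible for $\re\lambda\ge0$. Eliminating this block leaves a bounded perturbation of an elliptic operator, which is invertible for large $|\lambda|$ or $k$. With (A2), it follows that $(\lambda-L+k^2D)^{-1}$ is uniformly bounded from $L^2$ to $\|\cdot\|_k$ when $\re\lambda\ge0$, $\lambda$ is bounded, and $(\lambda,k)$ stays away from the origin.

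For small $\lambda$, consider the following system for $Z$ and a scalar $\psi$:
\begin{equation}
(\lambda-L+k^2D)Z+\psi(\lambda+k^2D)e_0=G,\qquad\ip{\zeta}{Z}=0. \label{mode}
\end{equation}
Fix a small $k_0>0$. For $k\ge k_0$, the resolvent bound applied to $Z+\psi e_0$ gives
\begin{equation}
\|Z\|_k+k^2|\psi|\le C\|G\| . \label{high}
\end{equation}
For $k\le k_0$ we use the map $(Z,t)\mapsto(\lambda-L+k^2D)Z+te_1$ on $\ip{\zeta}{Z}=0$. It is invertible by (A1) and a Neumann series. Applying its inverse to $G-\psi(\lambda+k^2D)e_0$ and requiring $t=0$ gives
\begin{align}
Z&=-\lambda\psi e_1+O\big((|\lambda|^2+k^2)|\psi|+\|G\|\big), \label{lowZ}\\
d(\lambda,k)\psi&=-\ip{\eta}{G}+O\big((|\lambda|+k^2)\|G\|\big), \label{lowpsi}
\end{align}
where $d=\lambda^2+k^2+O(|\lambda|^3+|\lambda|k^2+k^4)$ is analytic. Its zeros are the two small eigenvalues $\lambda_\pm(k)=\pm ik+O(k^2)$ of $L-k^2D$.

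These bounds also hold on the circle of length $2\pi R$, with the localized functions cut off at an exponentially small cost. To see this, take $\chi_1^2+\chi_2^2=1$, with $\chi_1=1$ for $|x|<R/2$, $\chi_1=0$ for $|x|>R$, and derivatives $O(1/R)$. Apply the inverse on the line to $\chi_1G$ and the constant-coefficient inverse to $\chi_2G$. Multiply the results by $\chi_1$ and $\chi_2$ and add them. The commutators are $O(1/R)$, so a Neumann series gives a right inverse, which is an inverse because the index is zero. The extra error in (\ref{lowZ}) and (\ref{lowpsi}) is $O(\eps^2[(|\lambda|+k^2)|\psi|+\|G\|])$. It is absorbed in the errors below.

We will also use that $L(xe_0)=2DU_0''+c_0e_0$, which implies
\begin{equation}
\ip{\eta}{DU_0''}=0 . \label{orth}
\end{equation}

\smallskip\noindent{\it Step 2: existence.}
We seek $U=V(x,y)$ with $x=R\theta-ct-\varphi(Y)$, $\varphi(0)=0$ and $\varphi_Y(\pm1)=0$. With $\partial_r=\partial_y-\eps\varphi_Y\partial_x$, the equation is
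\[
D(\partial_r^2+r^{-1}\partial_r+m^{-2}\partial_x^2)V+cV_x+F(V,\mu)=0 .
\]
The function $U(mx;cm)$ solves it exactly if the radial derivatives are dropped and $\mu$ is replaced by $P(cm)=\eps^2a^2+O(\eps^3)$.

Modify $m$ by $O(\eps^2)$ within unit distance of the walls to obtain a smooth $\tilde m$ with $\tilde m_y(\pm h)=0$. Set
\[
V=U(\tilde mx;c\tilde m)+\eps^2W,\qquad\mu=\eps^2\mu_2,\qquad f=\varphi_{YY},
\]
where $\ip{\zeta}{W}=0$, $DW_y(\pm h)=0$, and $f$ has zero mean. After division by $\eps^2$,
\begin{equation}
(L+D\partial_y^2)W-fDe_0+\mu_2F_\mu=a^2F_\mu-\varphi_Y^2DU_0''+N . \label{steady}
\end{equation}

We work in $X=H^1_y(H^1_x)$. We require $f\in H^1_y$, and that $W$, $W_x$ and the second derivatives of $DW$ lie in $X$. Because the measure is averaged, the product and supremum estimates in $X$ carry a factor $C\eps^{-1/2}$. The remainder $N$ contains three kinds of terms:
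\begin{itemize}
\item terms of size $O(1)$ in the wall layers, whose norm is $O(\eps^{1/2})$;
\item terms with a coefficient $O(\eps)$, such as $(m^{-2}-1)DW_{xx}$ and $\eps\varphi_YDW_{xy}$;
\item products with a factor $\eps^2$, such as $\eps^2fDW_x$.
\end{itemize}
On bounded sets, therefore, $N$ and its derivatives with respect to the unknowns and $\Omega$ are $O(\eps^{1/2})$.

For $k\neq0$, the left side of (\ref{steady}) is the negative of that of (\ref{mode}) with $\lambda=0$ and $k^2\psi=f_k$. For $k=0$, the term $\mu_2F_\mu$ takes the place of $te_1$. Hence the left side has a uniformly bounded inverse; the $H^1_x$ bounds follow by differentiating in $x$.

By (\ref{high}) and (\ref{lowpsi}), a right side $H$ produces $f+\mu_2=\ip{\eta}{H}+O(\|H_y\|+\eps^2\|H\|)$. The two explicit terms on the right of (\ref{steady}) have $y$ derivatives $O(\eps)$. Using (\ref{orth}), we obtain a fixed point equation in which
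\[
f+\mu_2=a^2+O(\eps^{1/2}),
\]
and the last term has Lipschitz constant $O(\eps^{1/2})$. The equation for $W$ has Lipschitz constant $O(1)$ in $(f,\mu_2)$ and $O(\eps^{1/2})$ in $W$. The map therefore preserves a product of fixed balls and contracts in the norm $\|f\|+|\mu_2|+\eps^{1/4}\|W\|$. Averaging over $Y$ gives (\ref{branch}), with the same error bound for two derivatives in $\Omega$. This proves the claim about the turning point.

\smallskip\noindent{\it Step 3: small eigenvalues.}
Let $\mathcal L$ be the linearization at $V$, and let $\mathcal L_0=L+D\partial_y^2$. The elimination in Step 1 applies to $\mathcal L$. It shows that the spectrum in $\re\lambda\ge0$ is uniformly bounded and consists of eigenvalues. Moreover, $\mathcal L-\mathcal L_0$ is $O(\eps)$ relative to the norm $\|Z\|_*^2=\sum_k\|Z_k\|_k^2$. By Step 1, these eigenvalues tend to zero with $\eps$. From now on $\delta=|\lambda|+\eps\to0$.

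Write an eigenfunction as $\psi(y)V_x+Z$ with $\ip{\zeta}{Z}=0$. Pairing the boundary condition with $\zeta$ shows that $\psi$ and $DZ$ each satisfy Neumann conditions. Since $\mathcal LV_x=0$, each mode satisfies (\ref{mode}), with
\[
G=(\mathcal L-\mathcal L_0)Z-(\lambda\psi-\psi_{yy}D)(V_x-e_0)+\psi_yD(2V_{xy}-2\eps\varphi_YV_{xx}+V_x/r).
\]
Thus $\|G\|\le C\eps B$, where $B=\|Z\|_*+|\lambda|\|\psi\|+\|\psi_y\|+\|\psi_{yy}\|$.

Put $K=M\delta$, with $M$ a large constant. For $k>K$, Eqs.~(\ref{high}) and (\ref{lowpsi}) give $k^2|\psi_k|\le C\|G_k\|$. Together with (\ref{lowZ}), this yields
\begin{equation}
B\le CK\|\psi_{k\le K}\|+C\|G\|/K\le CK\|\psi_{k\le K}\|+CB/M . \label{apriori}
\end{equation}
The last term can be absorbed. Normalizing $\|\psi\|=1$, we obtain
\[
B=O(\delta),\qquad\|G\|=O(\eps\delta),\qquad\|\psi_{yy}\|+\|Z+\lambda\psi e_1\|_*=O(\delta^2).
\]

Let $V_1$ be the first-order coefficient in $\eps$ of $U(mx;cm)$. Let $\mathcal L_1$ be that of
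\[
\mathcal M=m^{-2}D\partial_x^2+c\partial_x+F_U\big(U(mx;cm),P(cm)\big).
\]
By Step 2, uniformly in $y$, we have $V=U_0+\eps V_1+O(\eps^{3/2})$ in $H^2_x$ and $DV_{xy}=O(\eps^{3/2})$ in $L^2_x$. Hence
\[
G=-\eps\lambda\psi(\mathcal L_1e_1+\partial_xV_1)-2\eps\varphi_Y\psi_yDU_0''+O(\eps^{3/2}\delta+\eps\delta^2).
\]
Differentiating the equation for $U(mx;cm)$ in $c$ gives $\mathcal M\partial_cU+\partial_xU+mP'(cm)F_\mu=0$. Its first-order part, paired with $\eta$, is $\ip{\eta}{\mathcal L_1e_1+\partial_xV_1}=-2a$. With (\ref{orth}) and (\ref{lowpsi}), we conclude that
\begin{equation}
d(\lambda,k)\psi_k+2\eps\lambda(a\psi)_k=o(\eps\delta)\quad\text{in }\ell^2(k\le\delta^{1/2}). \label{key}
\end{equation}
The remaining modes of $\psi$ have norm at most $C\|G\|/\delta=O(\eps)$.

\smallskip\noindent{\it Step 4: $\lambda=\eps\Lambda$ with $\Lambda$ bounded.}
No sign condition on $\re\Lambda$ is needed here, and we may take $K$ to be a fixed multiple of $\eps$. Estimate (\ref{apriori}) did not use (\ref{lowpsi}) for $k\le K$. The other equations therefore determine $Z$ and $\psi_{k>K}$ from $\psi_{k\le K}$ by a Neumann series.

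What remains is a matrix equation of fixed size, analytic in $\Lambda$. By (\ref{key}), this matrix divided by $\eps^2$ converges to the one obtained from (\ref{red}) by the same elimination. Hurwitz's theorem, applied to the determinants, gives convergence of the eigenvalues with multiplicity.

\smallskip\noindent{\it Step 5: exclusion of $\eps\ll|\lambda|\ll1$.}
Suppose that such eigenvalues exist along a sequence, with $\re\lambda\ge0$ and, by symmetry, $\im\lambda\ge0$. We have $d=(1+o(1))(\lambda-\lambda_+)(\lambda-\lambda_-)$, and (A2) gives $|\lambda-\lambda_-|\ge|\lambda|$. By (\ref{key}), the sequence $(\lambda-\lambda_+(k))\psi_k$ is $O(\eps)$ in $\ell^2$.

Some mode $k_1$ therefore has $\lambda-\lambda_+(k_1)=O(\eps)$, and $k_1/\eps\to\infty$. Along a subsequence, $(\lambda-\lambda_+(k_1))/\eps\to\kappa$, where $\re\kappa\ge0$ by (A2). Since $\lambda_+'=i+o(1)$, the coefficients $\psi_{k_1+n\pi\eps/2}$ are bounded in $\ell^2$ with weight $|n|$. A further subsequence thus converges in $\ell^2$ to a nonzero limit $(\chi_n)$.

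Dividing (\ref{key}) by $2\eps\lambda$ and passing to the limit gives
\[
(\kappa-in\pi/2)\chi_n+\sum_l\hat a_{n-l}\chi_l=0 .
\]
Here $\hat a_n$ are the Fourier coefficients of the $4$-periodic function obtained by reflecting $a$ at the walls. So $\chi'=(\kappa+a)\chi$ has a nonzero $4$-periodic solution. This forces $\re\kappa+\Omega=0$, which is impossible for $\Omega>0$. \hfill$\square$

\subsection{Influence of the curvature on the first instability}

The substitution $E=-\Lambda(\Lambda+2\Omega)$, $is=2g\Lambda$ turns (\ref{red}) into the Bloch-Torrey problem
\begin{equation}
-\psi''+isY\psi=E\psi,\qquad\psi'(\pm1)=0 . \label{BT}
\end{equation}
We write $\sigma=s^2$. A Hopf point $\Lambda=i\nu$ with $\Omega>0$ is thus a \emph{nonreal} eigenvalue $E=\nu^2-2i\nu\Omega$ at real $s$, with $\sigma=4g^2\re E$. The next lemma shows that none exists for $g\le g_*$.

\begin{lemma}
\label{sharp}
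For real $s\ne0$, every nonreal eigenvalue of (\ref{BT}) satisfies $4g_*^2\re E<\sigma$.
\end{lemma}

\noindent{\it Proof. Step 1: the characteristic function.}
Guided by the propagator for a linear potential \cite{Avron}, define
\[
S(E,\ell)=e^{-\sigma\partial_E^3/12}\,\frac{\sin(\ell\sqrt E)}{\sqrt E}.
\]
The exponential series converges locally uniformly, because the $n$th $E$ derivative of the last factor is $O(C^nn!/(2n+1)!)$. We have
\[
S_{\ell E}=-\ell S/2,\qquad S_{\ell\ell}-\sigma S_{EE}/4=-ES .
\]
Consequently $S(E-is(Y+Y')/2,\,Y-Y')$ solves the differential equation in (\ref{BT}), with value $0$ and slope $1$ at $Y=Y'$. Minus its $Y'$ derivative at $Y'=-1$ is the solution with $\psi(-1)=1$ and $\psi'(-1)=0$. For this solution $\psi'(1)=-\Delta$, where
\[
\Delta(E,\sigma)=e^{-\sigma\partial_E^3/12}\Big(E-\frac\sigma4\partial_E^2\Big)\frac{\sin2\sqrt E}{\sqrt E}.
\]

Put $z=2\sqrt E=z_r+iz_i$, and let $j_n$ be the spherical Bessel functions. The $n$th $E$ derivative of $\sin(2\sqrt E)/\sqrt E$ is $2(-2/z)^nj_n(z)$. Using the recurrence for $j_n$, we find
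\begin{equation}
\Delta=\frac z2(\sin z-Q),\qquad
Q=\sum_{n\ge1}\frac{1}{n!}\Big(\frac{2\sigma}{3z^3}\Big)^nb_n,\qquad
b_n=zj_{3n-2}+(6n+1)j_{3n-1}. \label{series}
\end{equation}

\smallskip\noindent{\it Step 2: two bounds.}
We claim that if $\rho\ge5$, $|z|\ge\rho$ and $|\sigma|\le\rho^2$, then
\begin{equation}
|Q|\le0.5\cosh z_i,\qquad|\partial_zQ|\le0.7\cosh z_i . \label{bounds}
\end{equation}
Under these conditions $q=2|\sigma|/(3|z|^3)$ satisfies $q\le2/15$ and $q|z|\le2/3$. Explicitly,
\begin{align*}
b_1&=(21z^{-3}-6z^{-1})\sin z-(1+21z^{-2})\cos z,\\
z^3(b_1/z^3)'&=(1+45z^{-2}-126z^{-4})\sin z+(126z^{-3}-3z^{-1})\cos z .
\end{align*}
These are bounded by $3.21\cosh z_i$ and $4.61\cosh z_i$. The term $n=1$ therefore contributes less than $0.43$ and $0.62$ to the two constants in (\ref{bounds}).

For the other terms, apply the Cauchy-Schwarz inequality to $j_n(z)=\frac{(-i)^n}{2}\int_{-1}^1e^{izu}P_n(u)\,du$, where $P_n$ is the Legendre polynomial. It gives $|j_n|\le\frac13\cosh z_i$ for $n\ge4$. The terms $n\ge2$ of $Q$ thus contribute at most
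\[
\frac13\sum_{n\ge2}\frac{q^n}{n!}(|z|+6n+1)\le2\sum_{n\ge2}\frac{n+1}{n!}\Big(\frac2{15}\Big)^n<0.06 .
\]
Since $z^{3n}(b_n/z^{3n})'=-b_n/z-zj_{3n-1}-(6n+1)j_{3n}$, their contribution to $\partial_zQ$ is at most $6/5$ times this. Adding the contributions proves (\ref{bounds}).

\smallskip\noindent{\it Step 3: the two lowest eigenvalues.}
Let $|\sigma|\le25$, $|z|\ge5$ and $|z_r|\le5$. Then either $|z_i|\ge1$, or $\sqrt{24}<|z_r|\le5$ and $|\cos z_r|<0.3$. In both cases
\[
|\sin z|=(\cosh^2z_i-\cos^2z_r)^{1/2}>0.7\cosh z_i>|Q| .
\]
So $\Delta$ has no zeros in this region. By Rouch\'e's theorem it has exactly two zeros in the disk $|E|<25/4$, as it does for $\sigma=0$. Their mean $E_{\rm m}(\sigma)$ is analytic for $|\sigma|<25$.

We now recall the branch point of Ref.~\cite{Stoller}. With $\xi=(E-isY)/s^{2/3}$, Eq.~(\ref{BT}) becomes $\psi_{\xi\xi}=\xi\psi$. Take the solution of the form $\psi=\xi\Phi(\xi^3)$, with $\Phi$ entire. If $E=s/\sqrt3$, then $\xi^3$ has the same negative value at $Y=\pm1$. There $\psi_\xi$ is proportional to $|\xi|J_{-2/3}(\frac23|\xi|^{3/2})$. Both boundary conditions therefore hold at
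\[
E_*=\tfrac{27}{32}j_*^2\approx1.304,\qquad\sigma_*=3E_*^2=4g_*^2E_*\approx5.10 .
\]
Also $\int\psi^2d\xi=[\xi\psi^2-\psi_\xi^2]=0$, because $\xi\psi^2$ is a function of $\xi^3$. At an eigenvalue $\Delta_E$ is proportional to $\int\psi^2dY$, so $E_*$ is a double zero and $E_{\rm m}(\sigma_*)=E_*$.

All $j_n$ are positive on $(0,\pi)$. By (\ref{series}), $\Delta$ is strictly decreasing in $\sigma\ge0$ for $0\le E<\pi^2/4$. For $0<\sigma<\sigma_*$ we thus have
\begin{equation}
\Delta(0,\sigma)<0<\Delta(E_*,\sigma),\qquad\Delta(25/4,\sigma)<0, \label{signs}
\end{equation}
where the last inequality follows from $\sin5<0$. Both zeros are then real and simple.

Since $4g_*^2<4$, the function $T(\sigma)=4g_*^2E_{\rm m}(\sigma)$ maps the disk $|\sigma|<25$ into a smaller disk. It is real for real $\sigma$ and fixes $\sigma_*$. By the Schwarz-Pick lemma it strictly decreases hyperbolic distances to $\sigma_*$, so
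\begin{equation}
4g_*^2E_{\rm m}(\sigma)<\sigma\qquad(\sigma_*<\sigma<25). \label{pick}
\end{equation}

\smallskip\noindent{\it Step 4: conclusion.}
Suppose that $E$ is a nonreal zero with $0<\sigma\le4g_*^2\re E$. We may take $z_r>0$, and then $z_i\neq0$ and $\sigma<z_r^2$.

If $z_r<5$, then $\sigma<25$, and $E,\bar E$ are the two zeros of Step 3. Hence $\sigma>\sigma_*$ and $\re E=E_{\rm m}(\sigma)$, which contradicts (\ref{pick}).

If $z_r\ge5$, apply (\ref{bounds}) with $\rho=z_r$ along the vertical segment from $z_r$ to $z$. Since $Q(z_r)$ is real, $|\im Q(z)|\le0.7\sinh|z_i|$. The real and imaginary parts of $\sin z=Q$ then give $|\sin z_r|\le0.5$ and $|\cos z_r|\le0.7$. This contradicts $\sin^2z_r+\cos^2z_r=1$. \hfill$\square$

\begin{proposition}
\label{threshold}
Let $\Omega>0$.

(a) If $g\le g_*$ or $\Omega\ge g$, all zeros of $\Gamma$ have $\re\Lambda<0$.

(b) If $g>g_*$ and $\Omega$ is small, some zero has $\re\Lambda>0$.

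(c) If $g>\sqrt{15/8}$ and $\Omega$ is small, $\Gamma$ changes sign at least twice on $(0,\infty)$. One of these zeros tends to $0$ with $\Omega$.

(d) Write $\Omega=g-A\sqrt g$. For fixed $A$ slightly above $A_1$ and large $g$, some zero has $\re\Lambda>0$. If $g\to\infty$ along zeros $\Lambda=i\nu\sqrt g$ with $\nu>0$ and $\limsup A\le A_1$, then $(A,\nu)\to(A_1,\nu_1)$.
\end{proposition}

\noindent{\it Proof.}
By (\ref{series}), $\Delta=2E-4\sigma/15+\cdots$, so
\begin{equation}
\Gamma=4\Omega+2\big(1-\tfrac{8}{15}g^2\big)\Lambda+O\big(|\Lambda|(|\Lambda|+|\Omega|)^2\big). \label{small}
\end{equation}
In particular $\Gamma(0,\Omega)\ne0$. For $\Lambda\neq0$, multiplying (\ref{red}) by $\bar\psi/\Lambda$ and integrating gives
\begin{equation}
\re\Lambda\,\big(\|\psi\|^2+\|\psi'\|^2/|\Lambda|^2\big)=-2\int a|\psi|^2dY . \label{energy}
\end{equation}

(a) The case $\Omega\ge g$ follows from (\ref{energy}). For large $\Lambda$ with $\re\Lambda\ge0$, we have $z=2i(\Lambda+\Omega)+O(1/|\Lambda|)$. The estimates behind (\ref{bounds}) give $Q=O(\cosh z_i/|\Lambda|)$, while $|\sin z|\ge\sinh|z_i|$ and $|z_i|\ge\Omega$. Zeros in the right half-plane are therefore bounded, locally uniformly in $\Omega>0$. As $\Omega$ decreases from $g$, they can enter only through the imaginary axis. For $g\le g_*$, Lemma \ref{sharp} forbids this.

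(c) By (\ref{small}), $\Gamma(\Lambda,0)<0$ for small $\Lambda>0$. For $\Lambda>2g$ the function $\psi$ is convex, so $\Gamma>0$. Both signs persist for small $\Omega>0$, and $\Gamma(0,\Omega)>0$. The claim follows.

(b) By (c), we need only treat $g_*<g\le\sqrt{15/8}$. We use the following consequence of the Puiseux expansion. Suppose that $\Gamma(\cdot,0)$ has a zero of order $n\ge3$ on the imaginary axis, at which $\partial_\Omega\Gamma\ne0$. For small $\Omega>0$ it splits along $n$ equally spaced rays, and one of them points into the right half-plane. This settles $g=\sqrt{15/8}$, by (\ref{small}).

For $g<\sqrt{15/8}$, put $H(E)=\Delta(E,4g^2E)$, which is positive for small $E>0$. The value $E_1=\sigma_*/(4g^2)$ is less than $E_*$. The function $\Delta(\cdot,\sigma_*)$ is negative at $0$ and has no zero in $[0,E_*)$, so $H(E_1)<0$. Hence $H$ changes from positive to negative at some $E_0\in(0,E_1)$. There $\sigma<\sigma_*$, and (\ref{signs}) gives $\Delta_E>0$.

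Near $\Lambda=i\sqrt{E_0}$, the eigenvalue condition reads
\[
H(-\Lambda^2)-2\Omega\Lambda\Delta_E+O(\Omega^2)=0 .
\]
If $E_0$ is a simple zero of $H$, then $d\Lambda/d\Omega=-\Delta_E/H'(E_0)>0$. Otherwise its order is odd and at least three, and the Puiseux argument applies.

(d) Put $Y=-1+\xi/\sqrt g$ and $\Lambda=\sqrt g\,\hat\Lambda$. Then
\[
\psi_{\xi\xi}=\hat\Lambda(\hat\Lambda+2\xi-2A)\psi,\qquad0<\xi<2\sqrt g .
\]
For $\hat\Lambda$ near the positive imaginary axis, the decaying solution on the half-line is $\mathrm{Ai}\big((2\hat\Lambda)^{1/3}(\xi+\hat\Lambda/2-A)\big)$. It satisfies $\psi_\xi(0)=0$ when
\[
2A=\hat\Lambda+2|a_n'|(2\hat\Lambda)^{-1/3}.
\]
The solutions with $\hat\Lambda=i\nu$ and real $A$ are exactly $(A,\nu)=(A_n,\nu_n)$. At these points $2\,dA/d\hat\Lambda=1-\frac23e^{-2\pi i/3}$ has positive real part, so $\re\hat\Lambda>0$ for $A$ slightly above $A_1$. This root persists for large $g$ by Hurwitz's theorem, because $\mathrm{Ai}'/\mathrm{Bi}'\to0$ at the far endpoint.

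For the second claim, note that $A>0$ by (a), and normalize $\psi(0)=1$. The function
\[
I(\xi)=\int_0^\xi(\xi'-A)|\psi|^2d\xi'=\frac{\im(\bar\psi\psi_\xi)}{2\nu}
\]
first decreases, then increases, and vanishes at both ends. So $I\le0$. Pass to a subsequence on which $A$ converges and $\nu$ converges in $[0,\infty]$.

If $\nu\to0$, then $\psi\to1$ locally and $I\to\xi^2/2-A\xi$. If $\nu\to\infty$, the Liouville-Green formula gives $\psi=\cosh(i\nu\xi+\xi^2/2-A\xi)+o(1)$ locally, and $I\to\frac14\sinh(\xi^2-2A\xi)$. Both limits are positive for $\xi>2A$, a contradiction. So $\nu$ has a finite positive limit, and $I\le0$ forces the limiting $\psi$ to be square integrable. The limit of $(A,\nu)$ is therefore some $(A_n,\nu_n)$, and $A\le A_1$ gives $n=1$. \hfill$\square$

\medskip\noindent{\it Proof of Theorem \ref{main}.}
Proposition \ref{reduction} gives the branch. It also transfers stability and instability from Proposition \ref{threshold} to Eq.~(\ref{rd}), which proves (a) and the first sentence of (b).

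On $[\Omega_0,\Omega_1]$ we have $\Gamma(0,\Omega)\neq0$, so zero remains a simple eigenvalue. Stability can then be lost only through a nonreal pair. Real zeros of odd order persist as real eigenvalues, because the spectrum is symmetric under conjugation; this proves (c). Part (d) follows from Proposition \ref{threshold}(d), the scaling (\ref{scal}), and $\omega(R-h)-c_0=\sqrt\beta(\Omega-g)/(\alpha h)+O(h^{-2})$. \hfill$\square$

\section{Comparison with computations and experiments}
\label{compare}

The continuation in CO pressure in Ref.~\cite{Qiao} shows a Hopf point followed by two real positive eigenvalues, $0.1172$ and $0.2324$ at one point of the branch. The smaller one then passes through zero at the turning point. This is the behavior we find for $g>\sqrt{15/8}\approx1.369$.

The location of the computed eigenmodes is also explained. At a Hopf point, Eq.~(\ref{energy}) places the centroid of $|\psi|^2$ at $Y=-\Omega/g$. This lies in the inner half of the ring, at the radius where the pulse moves with speed $c_0$. For large $g$ the mode is an Airy function confined to a layer of width $(R\sqrt\beta/\alpha c_0)^{1/2}$ at the inner wall. That is the wall from which the pulses detach in the experiments.

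Ref.~\cite{Qiao} also increases the curvature at fixed width and pressure. By (\ref{branch}), such a path is the ellipse $\Omega^2+g^2/3=\alpha h^2\mu/\beta$. Along it $g$ increases to its value at the turning point, from which it differs by $O(\Omega^2)$. This difference does not affect the proof of Proposition \ref{threshold}(b). In the limit considered, the Hopf point comes first on this path exactly when $3\alpha\mu h^2>g_*^2\beta$.

The theory also predicts a regime not reported there. The oscillatory instability does not precede the turning point, at leading order, if
\[
(2h)^2\le4g_*\,\frac{\sqrt\beta\,R}{\alpha c_0},\qquad 4g_*\approx3.955 .
\]
Testing this requires no fitting to ring data. The slow eigenvalue of the planar pulse is approximately $-2\alpha(c-c_0)$, and its transverse eigenvalues at the turning point are approximately $\pm i\sqrt\beta\,k$.

The comparison above is qualitative. We have not evaluated $\alpha$ and $\beta$ for the KEE model, and the ring used for the pressure continuation in Ref.~\cite{Qiao} has $h/R=0.2$, which is only moderately small.

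\section{Summary and Conclusions}
\label{concl}

Near its propagation limit, the front of a pulse carries waves whose damping is set by the local speed. In a ring this damping can become negative near the inner wall. We have proved that this mechanism destabilizes the pulse before its turning point when $g>9j_*/(8\sqrt2)$, and that the constant is sharp. The result holds for any kinetics satisfying (A1) and (A2), with any number of nondiffusing species. For large $g$, the frequency and the critical speed deficit both scale as $R^{-1/2}$.

The theorem is asymptotic in the ring width and concerns spectra. Part (a) does not resolve a window $\Omega=o(1)$ at the turning point. For the KEE model, (A1) agrees with the continuation in Ref.~\cite{Qiao}, while (A2) remains to be checked. We have not proved that the bifurcation is subcritical or that it ends in detachment, as the simulations in Ref.~\cite{Qiao} indicate. Those questions, and the anisotropy of diffusion on Pt(110), remain open.

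\begin{thebibliography}{99}

\bibitem{Qiao} L. Qiao, I. G. Kevrekidis, C. Punckt, and H. H. Rotermund, \emph{Geometry-induced pulse instability in microdesigned catalysts: the effect of boundary curvature}, arXiv:nlin/0511063 (2005).

\bibitem{KEE} K. Krischer, M. Eiswirth, and G. Ertl, J. Chem. Phys. {\bf 96}, 9161 (1992).

\bibitem{Davydov} V. A. Davydov, V. S. Zykov, and A. S. Mikhailov, Usp. Fiz. Nauk {\bf 161}(8), 45 (1991).

\bibitem{Gao} X. Gao, X. Feng, T.-C. Li, S. Qu, X. Wang, and H. Zhang, Phys. Rev. E {\bf 95}, 052218 (2017).

\bibitem{Li} N. Li and A. Scheel, \emph{Anchored spirals in the driven curvature flow approximation}, arXiv:2312.07809 (2023).

\bibitem{Cortez} A. Cortez, N. Li, N. Mihm, A. Xu, X. Yu, and A. Scheel, \emph{Instability of anchored spirals in geometric flows}, arXiv:2504.07270 (2025).

\bibitem{Gottwald} G. A. Gottwald and L. Kramer, \emph{A normal form for excitable media}, arXiv:nlin/0603032 (2006); G. A. Gottwald, arXiv:0802.1750 (2008).

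\bibitem{Joulin} G. Joulin and G. I. Sivashinsky, Combust. Sci. Technol. {\bf 31}, 75 (1983).

\bibitem{Freitas} P. Freitas and E. Zuazua, J. Differential Equations {\bf 132}, 338 (1996).

\bibitem{Stoller} S. D. Stoller, W. Happer, and F. J. Dyson, Phys. Rev. A {\bf 44}, 7459 (1991).

\bibitem{Moutal} N. Moutal and D. S. Grebenkov, \emph{Spectral branch points of the Bloch-Torrey operator}, arXiv:2206.09721 (2022).

\bibitem{Shkalikov} A. A. Shkalikov and S. N. Tumanov, \emph{The complex Airy operator as explicitly solvable PT-symmetrical model}, arXiv:2112.03743 (2021).

\bibitem{Avron} J. E. Avron and I. W. Herbst, Commun. Math. Phys. {\bf 52}, 239 (1977).

\end{thebibliography}

\end{document}
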